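\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}

\begin{document}

\title{\textbf{Classification for fractional Laplace equations\\ under the Pohozaev condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the positive solutions of
\[
(-\Delta)^{\alpha/2}u=f(u)\qquad\text{in }\R^n,\qquad 0<\alpha<\min\{2,n\},
\]
under the Pohozaev condition $tf(t)\le\frac{2n}{n-\alpha}\int_0^tf$. For continuous positive $f$, and for a larger class of Borel functions, every nonconstant solution is a standard bubble. This replaces the monotonicity of $f(t)t^{-\frac{n+\alpha}{n-\alpha}}$ in the theorem of Li--Xu--Yang--Zhuo by a strictly weaker integral condition, whose constant is optimal. The inequality need not be strict, and no boundedness, decay or energy assumption is placed on $u$. Instead of moving spheres, we move the intervals that make up the superlevel sets of $|x|^{(n-\alpha)/2}u$ along rays, and we combine the resulting reverse Pohozaev inequality with a blow up analysis. For nondecreasing $f$ the classification extends to the integral equations of all orders $\alpha<n$.
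\end{abstract}

\section{Introduction}

The fractional Laplacian generates the isotropic stable processes and is a basic model of diffusion with long jumps. For $0<\alpha<2$ it is given by
\[
(-\Delta)^{\alpha/2}u(x)=C_{n,\alpha}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}\,dy .
\]
This is a continuous function when $u\in\mathcal L_\alpha\cap C^{1,1}_{loc}(\R^n)$, where $\mathcal L_\alpha=L^1\big(\R^n,(1+|x|)^{-n-\alpha}dx\big)$. We study positive solutions in this class of
\begin{equation}\label{eq}
(-\Delta)^{\alpha/2}u=f(u)\qquad\text{in }\R^n .
\end{equation}
Throughout, $n>\alpha$ and $\tau=\frac{n+\alpha}{n-\alpha}$.

Most classification results for \eqref{eq} come from reflection. For $\alpha=2$, after the work of Gidas--Spruck \cite{GS} and Caffarelli--Gidas--Spruck \cite{CGS} on powers, Li--Zhang \cite{LZ} used moving spheres to treat all $f$ such that
\begin{equation}\label{mono}
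t^{-\tau}f(t)\ \text{ is nonincreasing.}
\end{equation}
For fractional orders, the case $f(t)=t^\tau$ is due to Chen--Li--Ou \cite{CLO1} and Li \cite{Li}. Direct methods of moving planes and spheres were developed in \cite{CLL,CLZ}. Li--Xu--Yang--Zhuo \cite[Theorem 1.3]{LXYZ} then proved that if $f\ge0$ is locally bounded and satisfies \eqref{mono}, every positive solution of \eqref{eq} is a constant or a bubble.

The Pohozaev identity points to a weaker hypothesis, namely
\begin{equation}\label{P}
tf(t)\le\frac{2n}{n-\alpha}F(t)\quad\text{for all }t>0,\qquad\text{where } F(t)=\int_0^tf(s)\,ds\in[0,\infty].
\end{equation}
Condition \eqref{mono} implies \eqref{P}, by integrating $f(s)\ge f(t)(s/t)^\tau$ over $(0,t)$. The converse fails, since \eqref{P} allows $f$ to oscillate arbitrarily fast. Under \eqref{P} the comparison between $u$ and its Kelvin transforms breaks down. The global Pohozaev identity is not available either, because the energy may be infinite.

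For $\alpha=2$ the Bochner formula overcomes this difficulty. Quittner--Souplet \cite{QS} obtained Liouville theorems under strict integral conditions. Jleli--Samet \cite{JS} recently proved the classification under the condition
\begin{equation}\label{JS}
t^{1-\kappa}f(t)\le\kappa\int_0^ts^{-\kappa}f(s)\,ds,\qquad \kappa=\frac n{n-\alpha},
\end{equation}
which is weaker than \eqref{P}. Their proof is specific to $\alpha=2$. For $\alpha<2$ we know of no classification theorem under an integral condition of either kind.

We first prove a reverse Pohozaev inequality, which holds without any information on $u$ at infinity.

\begin{theorem}[Reverse Pohozaev inequality]\label{T1}
Let $0<\alpha<\min\{2,n\}$, and let $f:(0,\infty)\to[0,\infty)$ be a locally bounded Borel function satisfying \eqref{P}. Let $u\in\mathcal L_\alpha\cap C^{1,1}_{loc}(\R^n)$ be a positive solution of \eqref{eq} with $\inf u=0$. Then $F$ is finite, and for every ball $B_R(x_0)$,
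\[
\int_{B_R(x_0)}\Big(nF(u)-\frac{n-\alpha}2uf(u)\Big)dx\le\frac{C(n,\alpha)}R\int_0^\infty f(t)\,\big|\{u>t\}\cap B_{16R}(x_0)\big|^{1+\frac1n}dt .
\]
\end{theorem}

With its help we obtain the main result.

\begin{theorem}\label{T2}
Let $0<\alpha<\min\{2,n\}$, and let $f:(0,\infty)\to[0,\infty)$ be a locally bounded Borel function satisfying \eqref{P}. Let $u\in\mathcal L_\alpha\cap C^{1,1}_{loc}(\R^n)$ be a positive solution of \eqref{eq}. Assume either that $\inf u=0$, or that
\begin{equation}\label{N}
\text{for each }\ell>0,\qquad\liminf_{t\downarrow\ell}f(t)>0\quad\text{or}\quad f\equiv0\text{ on }(\ell,\infty).
\end{equation}
Then either $u$ is a constant zero of $f$, or there are $\gamma,\beta_1,\beta_2>0$ and $x_0\in\R^n$ such that
\begin{equation}\label{bubble}
u(x)=\frac{\beta_1}{(|x-x_0|^2+\beta_2^2)^{\frac{n-\alpha}2}},\qquad f(t)=\gamma t^\tau\quad\text{for }0<t\le\max u .
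\end{equation}
\end{theorem}

Condition \eqref{N} holds for every continuous positive $f$, and for every $f\ge0$ satisfying \eqref{mono}. Hence Theorem \ref{T2} contains \cite[Theorem 1.3]{LXYZ}. We show in Section \ref{S4} that the constant in \eqref{P} cannot be increased and that \eqref{N} cannot be dropped. We have not been able to replace \eqref{P} by \eqref{JS} for $\alpha<2$, and we leave this open.

The proof of Theorem \ref{T1} is an infinitesimal version, on the cylinder $\R\times\Sp$, of Brock's continuous Steiner symmetrization \cite{Br}. The underlying computation for pairs of intervals appears in \cite{CHVY,DV}. The idea of combining such a computation with a localized virial identity comes from OpenAI's proof of the H\'enon--Lane--Emden conjecture \cite{OA}; see \cite{MW,Le,pL} for nonlocal and higher order developments. Those Liouville theorems concern subcritical powers, for which the Pohozaev integrand controls the energy pointwise.

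Under \eqref{P} this integrand may vanish on any range of values, so a second estimate is needed. We show that it still controls the measure of every superlevel set, up to the contribution of boundedly many bubbles (Proposition \ref{weak}). That step follows the scheme of the analysis of isolated blow up points due to Schoen and Li \cite{Li95,JLX}, and uses the doubling argument of \cite{PQS}. The Pohozaev identity takes the place of any regularity of $f$.

As a first application, the subcritical Liouville theorem survives rough perturbations of explicit size.

\begin{corollary}\label{C}
Let $0<\alpha<\min\{2,n\}$ and $-1<p<\tau$. If $f$ is a Borel function with $t^p\le f(t)\le\frac{\tau+1}{p+1}t^p$ for all $t>0$, then \eqref{eq} has no positive solution in $\mathcal L_\alpha\cap C^{1,1}_{loc}(\R^n)$.
\end{corollary}

A second application concerns higher orders.

\begin{theorem}\label{T3}
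Let $2\le\alpha<n$, and let $f:(0,\infty)\to[0,\infty)$ be continuous, nondecreasing and satisfy \eqref{P}. Then \eqref{bubble} holds for every positive continuous solution of
\[
u(x)=\int_{\R^n}\frac{f(u(y))}{|x-y|^{n-\alpha}}\,dy .
\]
\end{theorem}

Section \ref{S2} contains the basic identities and the proof of Theorem \ref{T1}. The blow up analysis and the proof of Theorem \ref{T2} are in Section \ref{S3}. Section \ref{S4} treats the applications and the examples.

\section{Pohozaev identities and essential estimates}\label{S2}

We write
\[
\lambda=n-\alpha,\qquad a=\frac\lambda2,\qquad\kappa=\frac n\lambda,\qquad q=2\kappa=\tau+1,\qquad K(x)=|x|^{-\lambda}.
\]
Unless stated otherwise, constants $c,C$ are \emph{universal}: they depend only on $n$ and $\alpha$. Let $L$ be the positive multiple of $(-\Delta)^{\alpha/2}$ with fundamental solution $K$. After multiplying $f$ by a constant, \eqref{eq} reads $Lu=f(u)$.

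We use the Riesz decomposition theorem \cite[Chapter I]{La}: if $0\le w\in\mathcal L_\alpha$ is continuous and $Lw=\nu$ in distributions, with $0\le\nu\in L^1_{loc}$, then $w=\inf w+K*\nu$.

Call $(u,f)$ \emph{admissible} if it is as in Theorem \ref{T1}, with $L$ in place of $(-\Delta)^{\alpha/2}$. Then
\[
u=K*g,\qquad g=f(u).
\]
Admissibility is preserved by the rescalings
\begin{equation}\label{scale}
u\mapsto M^{-1}u(x_0+r\,\cdot),\qquad f\mapsto r^\alpha M^{-1}f(M\,\cdot).
\end{equation}
Let $m(x,r)$ be the minimum of $u$ on $\overline{B_r(x)}$. Estimating the kernel gives
\begin{equation}\label{m}
\int\frac{g(y)\,dy}{(r+|x-y|)^\lambda}\le m(x,r)\le\frac1{|B_r|}\int_{B_r(x)}u\le C\int\frac{g(y)\,dy}{(r+|x-y|)^\lambda}.
\end{equation}
Thus $m(x,r)\to0$ as $r\to\infty$, and $r^\lambda m(x,r)\le CR^\lambda m(x,R)$ for $r\le R$.

\begin{lemma}[Virial identity]\label{virial}
Let $X$ be a Lipschitz vector field with compact support $S$. Let $\nu\ge0$ be a measurable function such that $w=K*\nu$ is Lipschitz near $S$. Then
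\[
-\int\nu\,X\cdot\nabla w=a\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{\lambda+2}}\,\nu(x)\nu(y)\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $K_\eps$ be a radial mollification of $K$. Its gradient is odd and bounded, and $|\nabla K_\eps(z)|\le C|z|^{-\lambda-1}$. Hence
\[
\int\nu X\cdot\nabla(K_\eps*\nu)=\frac12\iint(X(x)-X(y))\cdot\nabla K_\eps(x-y)\,\nu(x)\nu(y)\,dx\,dy .
\]
On the left, $\nabla(K_\eps*\nu)\to\nabla w$ boundedly and a.e.\ on $S$. On the right, the integrand is dominated by a multiple of $(1_S(x)+1_S(y))K(x-y)\nu(x)\nu(y)$, which is integrable. Let $\eps\to0$.
\end{proof}

Condition \eqref{P} gives no pointwise lower bound on $f$. The next lemma is a substitute for one.

\begin{lemma}[Estimate of the minimum]\label{min}
If $(u,f)$ is admissible and $m=m(x,r)$, then $F(m)\le Cm^2r^{-\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $x=0$ and $r=1$. Set
\[
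w(x)=\min\Big\{m,\ \min_{0\le\sigma\le1}u(\sigma x)\Big\}.
\]
This is the minimum of a family of functions $\varphi$ with $L\varphi\ge0$, and the family is bounded in $C^{1,1}_{loc}$. So $w$ is bounded, locally Lipschitz and locally semiconcave. In particular its second differences with step $z$ are $O(|z|^2)$ in $L^1_{loc}$. It follows that $\nu=Lw$ lies in $L^1_{loc}$ and is given a.e.\ by the singular integral.

At each point, some $\varphi$ touches $w$ from above. Hence $\nu\ge0$, and $w=K*\nu$. The function $w$ equals $m$ on $B_1$ and is nonincreasing along rays. By \eqref{m} it tends to zero along a.e.\ ray. If $w(x)<u(x)$, then $w$ is constant on a radial segment ending at $x$. Therefore $w=u$ and $\nu\ge Lu=f(w)$ a.e.\ on $\{\partial_rw<0\}$.

Put $[x]=\max\{1,|x|\}$ and $X=\zeta(x/R)[x]^{-n}x$, where $R\ge1$ and $\zeta\geq0$ is a fixed cutoff equal to one on $B_1$. Then $|X(x)-X(y)|\le C|x-y|([x]^{-n}+[y]^{-n})$. By Lemma \ref{virial},
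\[
\int_{\Sp}\int_{w(R\theta)}^mf(t)\,dt\,d\theta\le-\int\nu X\cdot\nabla w\le C\int[x]^{-n}w\nu\le Cm\int|x|^{-\lambda}\nu=Cm^2 .
\]
Let $R\to\infty$.
\end{proof}

Thus $F$ is finite. By \eqref{P}, $t^{-q}F(t)$ is nonincreasing, and
\[
P(t):=nF(t)-a\,tf(t)\quad\text{satisfies}\quad0\le P\le nF .
\]
Also $F>0$ on $(0,\infty)$, because $g\not\equiv0$. Define
\[
\hF(t)=\sup_{0<\sigma\le1}\sigma^{-\kappa-1}F(\sigma t).
\]
If $0<s\le m=m(x,r)$, then $s=m(x,R)$ for some $R\ge r$. Lemma \ref{min} gives
\[
F(s)\le Cs^{\kappa+1}(sR^\lambda)^{-\alpha/\lambda}\le Cs^{\kappa+1}(mr^\lambda)^{-\alpha/\lambda}.
\]
So $\hF$ is finite, and $\hF(m)\le Cm^2r^{-\alpha}$. We attach to each height $t$ a length, a mass and an energy:
\[
\rho(t)=\big(t^2/\hF(t)\big)^{1/\alpha},\qquad\mu(t)=t\rho(t)^\lambda,\qquad E(t)=t^2\rho(t)^\lambda=\hF(t)\rho(t)^n .
\]
Since $t^{-\kappa-1}\hF$ is nondecreasing and $t^{-q}\hF$ is nonincreasing, \emph{$\mu$ is nonincreasing and $E$ is nondecreasing}. Moreover,
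\begin{equation}\label{basic}
f(t)\le q\hF(t)/t\le q\hF(1)\max\{t^\kappa,t^\tau\},\qquad m(x,r)^2r^\lambda\le CE(m(x,r)).
\end{equation}
To \emph{normalize at $x_0$} means to apply \eqref{scale} with $M=u(x_0)$ and $r=\rho(M)$. This divides integrals of $P(u)$ by $E(M)$ and integrals of $g$ by $\mu(M)$. Afterwards $u(0)=\hF(1)=\rho(1)=\mu(1)=E(1)=1$.

\begin{lemma}[Pohozaev identity on balls]\label{poh}
For a.e.\ $r>0$ we have $N(r)+H(r)=T(r)$, where
\[
N(r)=\int_{B_r}P(u),\qquad H(r)=a\int_{B_r}\int_{B_r^c}\frac{|y|^2-|x|^2}{|x-y|^{\lambda+2}}g(x)g(y)\,dy\,dx,\qquad T(r)=r\int_{\partial B_r}F(u).
\]
\end{lemma}

\begin{proof}
Since $\nabla F(u)=g\nabla u$, Lemma \ref{virial} gives
\begin{equation}\label{inner}
\int F(u)\operatorname{div}X=a\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{\lambda+2}}g(x)g(y)\,dx\,dy .
\end{equation}
Take $X=\phi(x)x$, where $\phi(x)=\int_{|x|}^\infty\psi$ and $0\le\psi\in C_c(0,\infty)$. We have
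\[
2(X(x)-X(y))\cdot(x-y)=(\phi(x)+\phi(y))|x-y|^2-(\phi(x)-\phi(y))(|y|^2-|x|^2).
\]
Hence \eqref{inner} becomes $\int\psi\,(N+H-T)\,dr=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $B_R(x_0)=B_1$. On $\R\times\Sp$ let $v(s,\theta)=e^{as}u(e^s\theta)$, and put
\[
\tilde f(s,c)=e^{(n-a)s}f(e^{-as}c),\qquad\tilde F(s,c)=e^{ns}F(e^{-as}c),\qquad\tilde P(s,c)=e^{ns}P(e^{-as}c).
\]
For any positive locally Lipschitz function $z(s)$,
\begin{equation}\label{chain}
\frac d{ds}\tilde F(s,z)=\tilde P(s,z)+\tilde f(s,z)z'\qquad\text{a.e.}
\end{equation}
As $s\to-\infty$, both $v$ and $v_s$ are $O(e^{as})$. So for $c>0$, each component $I=(s_-,s_+)$ of $\{s:v(s,\theta)>c\}$ has $s_->-\infty$. Let $\bar s_I\le+\infty$ be its midpoint. For a quantity $Z$ depending on $(\theta,c,I)$, write
\[
\langle Z\rangle=\int_{\Sp}\int_0^\infty\sum_IZ\,dc\,d\theta .
\]
Terms evaluated at $s_+=\infty$ are omitted. By the one-dimensional area formula, for Borel $\phi\ge0$,
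\begin{equation}\label{area}
\langle\phi(s_-,\theta)\rangle=\iint\phi\,(v_s)^+\,ds\,d\theta,\qquad\langle\phi(s_+,\theta)\rangle=\iint\phi\,(v_s)^-\,ds\,d\theta .
\end{equation}
Let $\omega(s)=(1-|s-1|)^+$, $\chi(s)=\int_s^\infty\omega$ and $\chi_I=\chi(\bar s_I)$. One may think of $\chi_I$ as the speed at which $I$ is moved. If $\chi_I>0$, then $I$ is bounded, $s_-<2$ and $c\le\sup_{s<2}v$. In particular $\langle\chi_I\rangle<\infty$.

\medskip
\emph{Step 1. We prove that}
\begin{equation}\label{steiner}
\langle\chi_I\tilde f(s_+,c)\rangle\le\langle\chi_I\tilde f(s_-,c)\rangle<\infty .
\end{equation}
Consider the Caffarelli--Silvestre extension \cite{CS},
\[
\bar u(x,h)=p_{n,\alpha}\int\frac{h^\alpha u(y)\,dy}{(|x-y|^2+h^2)^{\frac{n+\alpha}2}}=\int\frac{g(y)\,dy}{(|x-y|^2+h^2)^a},
\]
where the first kernel has integral one. As $h\to0$, $h^{-\alpha}(u-\bar u(\cdot,h))\to c_*g$ locally uniformly, with $c_*>0$. For small $\delta>0$ let $V_\delta(s,\theta)=e^{as}\bar u(e^s\theta\cos\delta,e^s\sin\delta)$.

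We have $|x|^2+|y|^2-2\cos\delta\;x\cdot y\ge\cos\delta\,|x-y|^2$. So the second formula for $\bar u$ gives
\[
Q_\delta:=\delta^{-\alpha}\big((\cos\delta)^{-a}v-V_\delta\big)\ge0 .
\]
Since $\alpha<2$, we also have $Q_\delta\to c_*\tilde f(s,v)$ as $\delta\to0$, uniformly for $s$ bounded above. The first formula for $\bar u$ gives
\[
V_\delta(s,\theta)=\iint k_{\theta,\theta'}(s-s')v(s',\theta')\,ds'd\theta',\qquad k_{\theta,\theta'}(z)=\frac{p_{n,\alpha}\sin^\alpha\delta}{(2\cosh z-2\cos\delta\;\theta\cdot\theta')^{\frac{n+\alpha}2}} .
\]
This kernel is even in $z$ and decreasing in $|z|$. For a bounded interval $I$ over $\theta$ and an interval $J$ over $\theta'$, set
\[
\Gamma(I,J)=(k*1_J)(s_+)-(k*1_J)(s_-)=\int_I\int_Jk'(s-s')\,ds'ds .
\]
The function $k*1_J$ is symmetric decreasing about $\bar s_J$, and is increasing if $\bar s_J=\infty$. Hence $\Gamma(I,J)\ge0$ when $\bar s_I\le\bar s_J$. Also $\Gamma(I,J)=-\Gamma(J,I)$ when both intervals are bounded. The layer cake formula for $v$ gives
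\[
\big\langle\chi_I\big(V_\delta(s_+,\theta)-V_\delta(s_-,\theta)\big)\big\rangle=\big\langle\big\langle\chi_I\Gamma(I,J)\big\rangle_J\big\rangle_I .
\]
The right side converges absolutely, because $V_\delta(s_\pm,\theta)\le(\cos\delta)^{-a}c$. Pairs with $\chi_I>0=\chi_J$ contribute nonnegatively. The pairs with $\chi_I,\chi_J>0$ contribute, after symmetrization, $\frac12(\chi_I-\chi_J)\Gamma(I,J)\ge0$. Since $v=c$ at both ends of $I$, we obtain
\[
\langle\chi_IQ_\delta(s_+,\theta)\rangle\le\langle\chi_IQ_\delta(s_-,\theta)\rangle .
\]
Fatou's lemma on the left and uniform convergence on the right give \eqref{steiner}.

\medskip
\emph{Step 2. Localization.} By \eqref{chain} and \eqref{area},
\[
\iint\chi\tilde P(s,v)=\iint\omega\tilde F(s,v)-\big\langle\chi(s_-)\tilde f(s_-,c)-\chi(s_+)\tilde f(s_+,c)\big\rangle .
\]
Let $\omega_I=\inf_I\omega$. Both $\chi(s_-)-\chi_I$ and $\chi_I-\chi(s_+)$ are at least $\frac12\omega_I|I|$, which we take to be zero for unbounded $I$. Adding \eqref{steiner} and writing $|I|=\int_Id\sigma$, we find
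\begin{equation}\label{err}
\int_{B_1}P(u)\le\iint\mathcal E\,d\sigma\,d\theta,\qquad\mathcal E=\omega(\sigma)\tilde F(\sigma,v(\sigma))-\frac12\sum_\pm\int_0^{v(\sigma)}\omega_{I(c)}\tilde f(s_\pm(c),c)\,dc .
\end{equation}
Here $\theta$ is suppressed, and $I(c)=(s_-(c),s_+(c))$ is the component at level $c$ that contains $\sigma$. Note that $\mathcal E=0$ unless $0<\sigma<2$.

Fix $\theta$ and $\sigma\in(0,2)$, and let $z(s)$ be the minimum of $v$ between $\sigma$ and $s$. For $0<h<\omega(\sigma)$ put $c_h=\max\{z(h),z(2-h)\}$. If $c>c_h$, then $I(c)\subset(h,2-h)=\{\omega>h\}$. Therefore
\begin{equation}\label{layers}
\omega_{I(c)}\ge\int_0^{\omega(\sigma)}1_{\{c>c_h\}}\,dh .
\end{equation}
Choose $\sigma_-\in[h,\sigma]$ and $\sigma_+\in[\sigma,2-h]$ with $z(\sigma_\pm)=c_h$. The function $z$ is monotone on each side of $\sigma$, and $s$ is an endpoint of $I(z(s))$ whenever $z'(s)\ne0$. Substituting $c=z(s)$ and using \eqref{chain}, we get
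\begin{align*}
\int_{c_h}^{v(\sigma)}\tilde f(s_\pm(c),c)\,dc&=\tilde F(\sigma,v(\sigma))-\tilde F(\sigma_\pm,c_h)-\int_{\sigma_\pm}^\sigma\tilde P(s,z)\,ds\\
&\ge\tilde F(\sigma,v(\sigma))-CF(c_h)-C\int_0^2F(z)\,ds .
\end{align*}
We integrate in $h$ and use \eqref{layers}. The leading terms in $\mathcal E$ cancel, leaving $\mathcal E\le C\int_0^2F(z)\,ds$. Now $z(s)\le\min\{v(s),v(\sigma)\}$, and $F(\Theta t)\le\Theta^qF(t)$ for $\Theta\ge1$. So \eqref{err} yields
\begin{equation}\label{rays}
\int_{B_1}P(u)\le C\int_{\Sp}\int_1^{e^2}\!\!\int_1^{e^2}F\big(\min\{u(r\theta),u(r'\theta)\}\big)\,dr\,dr'\,d\theta .
\end{equation}

\medskip
\emph{Step 3. Averaging over the center.} Apply the rescaled form of \eqref{rays} to $B_2(\xi)\supset B_1$ and integrate over $\xi\in B_1$. Let $\Omega_t=\{u>t\}\cap B_{16}$, and note that $2e^2+1<16$. The substitution $x=\xi+r\theta$ gives
\[
\int_{B_1}P(u)\le C\int_0^\infty f(t)\int_{\Omega_t}\int_{\Sp}\big|\Omega_t\cap(x+\R\theta)\big|\,d\theta\,dx\,dt .
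\]
The theorem follows, because
\begin{equation}\label{chord}
\int_{\Sp}\big|\Omega_t\cap(x+\R\theta)\big|\,d\theta=2\int_{\Omega_t}|x-y|^{1-n}dy\le C|\Omega_t|^{1/n}.\qedhere
\end{equation}
\end{proof}

We shall use Theorem \ref{T1} in the following form.

\begin{lemma}\label{epsform}
For every $\eps>0$ there is $C_\eps=C(n,\alpha,\eps)$ such that
\[
\int_{B_R(x)}P(u)\le\eps\sup_{t>0}\hF(t)\big|\{u>t\}\cap B_{16R}(x)\big|+C_\eps\,m(x,R)^2R^\lambda .
\]
\end{lemma}

\begin{proof}
Take $B_R(x)=B_1$. Let $S$ be the supremum and $m=m(0,1)$. By \eqref{m}, $|\Omega_t|\le Cm/t$. In Theorem \ref{T1}, the levels in $[t,2t]$ therefore contribute at most $CS(m/t)^{1/n}$. For $\Theta\ge1$, the levels below $\Theta m$ contribute at most $CF(\Theta m)\le C\Theta^qm^2$, by Lemma \ref{min}. Sum over $t=2^i\Theta m$, $i\ge0$, and take $\Theta$ large.
\end{proof}

\section{Blow up analysis and classification}\label{S3}

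We use two known facts about positive solutions of $U=\gamma K*U^\tau$, where $\gamma>0$. Both hold for all $0<\alpha<n$.
\begin{itemize}
\item[(A)] If $U$ is continuous on $\R^n$, then $U=h(1+|x-z|^2/\ell^2)^{-a}$, with $\gamma=c_{n,\alpha}h^{1-\tau}\ell^{-\alpha}$ \cite{CLO1,Li}.
\item[(B)] If the origin is the only singularity of $U$, then $U$ is radial \cite[Theorem 2]{CLO2}; see also \cite[Theorem 1.3]{CJSX}.
\end{itemize}

\begin{lemma}[Limits with vanishing Pohozaev integrand]\label{limit}
Let $\Omega$ be $\R^n$ or $\R^n\setminus\{0\}$. Let $(u_j,f_j)$ be admissible, with $\hF_j(1)\le C$ and $m_j(0,r)\le Cr^{-a}$ for all $r>0$. Suppose that $(u_j)$ is locally bounded in $\Omega$, that it is bounded away from zero at some point of $\Omega$, and that $P_j(u_j)\to0$ in $L^1_{loc}(\Omega)$.

Then, along a subsequence, $F_j\to F$ and $u_j\to U>0$ locally uniformly in $[0,\infty)$ and $\Omega$ respectively, and $g_j\to G:=qF(U)/U$ a.e.\ and in $L^1_{loc}(\R^n)$. Moreover $U=K*G$, and $F(U)U^{-q}$ is locally constant in $\Omega$.
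\end{lemma}

\begin{proof}
By \eqref{basic}, the $f_j$ are locally uniformly bounded, and so are the $g_j$ in $\Omega$. By \eqref{m},
\begin{equation}\label{tails}
\int_{B_r}g_j\le Cr^a,\qquad\int_{B_r^c}g_j|y|^{-\lambda}\,dy\le Cr^{-a}.
\end{equation}
So $F_j$ and $u_j=K*g_j$ are locally equicontinuous. Pass to a subsequence along which they converge, and along which $g_j$ converges weakly-$*$ in $L^\infty_{loc}(\Omega)$ to some $G$. By \eqref{tails}, $U=K*G$. As $U\not\equiv0$, it is positive.

Since $au_jg_j=nF_j(u_j)-P_j(u_j)$, we get $G=qF(U)/U$ and $g_j\to G$ in $L^1_{loc}(\Omega)$. By \eqref{tails}, the convergence holds in $L^1(\R^n,(1+|y|)^{-\lambda}dy)$. Hence \eqref{inner} passes to the limit for $X\in C_c^\infty(\Omega;\R^n)$.

Now $G$ is a locally Lipschitz function of $U$. Iterating the H\"older estimates for Riesz potentials gives $U\in C^1(\Omega)$. Comparing the limit of \eqref{inner} with Lemma \ref{virial} for $\nu=G$, we obtain $\nabla F(U)=G\nabla U$. This says that $\nabla(F(U)U^{-q})=0$.
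\end{proof}

For an admissible pair, define
\[
D(x)=\sup\{D>0:\ u\le2u(x)\text{ in }B_D(x)\}\in(0,\infty].
\]
We call $x$ a \emph{$k$-peak} of height $M=u(x)$ if $D(x)\ge k\rho(M)$. A $k$-peak is \emph{quiet} if
\[
\int_{B_{k\rho(M)}(x)}P(u)\le E(M)/k .
\]
If $x$ is not a $k$-peak, then $u>2u(x)$ at some point within distance $k\rho(u(x))$ of $x$. Since $\rho(2t)\le2^{-1/\lambda}\rho(t)$ and $u$ is locally bounded, this step can be repeated only finitely often. So for every $x$ and $k$ there is a $k$-peak $y$ with
\begin{equation}\label{doubling}
u(y)\ge u(x),\qquad|y-x|\le C_1k\rho(u(x)),\qquad\text{where }C_1=(1-2^{-1/\lambda})^{-1}.
\end{equation}

\begin{lemma}[Estimates around a quiet peak]\label{neck}
There are universal constants $c_0,C_0>0$ with the following property. Given $\eps\in(0,1)$, if $k\geq k(n,\alpha,\eps)$, then every quiet $k$-peak $x$ of height $M$ satisfies
\begin{itemize}
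\item[(i)] $u(y)\le C_0\mu(M)|y-x|^{-\lambda}$ for $|y-x|<D(x)/2$;
\item[(ii)] $\int_{B_{\rho(M)}(x)}g\ge c_0\mu(M)$;
\item[(iii)] $\int_{\{k\rho(M)/2<|y-x|<D(x)/\eps\}}g\le\eps\mu(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take quiet $k_j$-peaks with $k_j\to\infty$, and normalize at them. Let $D_j\ge k_j$ be finite numbers such that $u_j\le2$ in $B_{D_j}$. It suffices to prove (i)--(iii), with $D_j$ in place of $D(x)$, for large $j$ along a subsequence.

\medskip
\emph{Step 1. The core.} Since $m_j(0,r)\le1$, \eqref{basic} gives $m_j(0,r)\le Cr^{-a}$. By Lemma \ref{limit} and (A),
\[
u_j\to U=h(1+|x-z|^2/\ell^2)^{-a},\qquad g_j\to\gamma U^\tau,\qquad\gamma=qF(1)\le q .
\]
As $U(0)=1$ and $U\le2$, we have $1\le h\le2$ and $|z|\le C\ell$. The bound on $\gamma$ gives $\ell\ge c$, and the bound on $m_j(0,\ell)$ gives $\ell\le C$. Hence (ii) holds and $U\le C(1+|x|)^{-\lambda}$. Also
\[
A:=\int\gamma U^\tau=\lim_{|x|\to\infty}|x|^\lambda U(x)
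\]
lies between two positive universal constants. In Steps 2 and 3, constants may depend on $U$ but not on $j$, and we often omit the index $j$.

\medskip
\emph{Step 2. The neck carries little mass.} Fix $\eta\in(0,1)$ such that $n':=n\frac{1-\eta}{1+\eta}>\lambda$. Let
\[
b(r)=\int_{B_r^c}g(y)|y|^{-\lambda}\,dy\le u(0)=1 .
\]
Fix $r_0\geq1$ so large that $U<(1+\eta)A|x|^{-\lambda}$ for $|x|\ge r_0$ and that, for large $j$,
\begin{equation}\label{Hlow}
H(r)\ge(1-\eta)aA\,b(r)\qquad\text{for all }r\ge r_0 .
\end{equation}
To obtain \eqref{Hlow}, keep only the points $|x|<\sqrt{r_0}$ in the definition of $H$. Let $d=d_j\le D_j/2$ be maximal such that
\begin{equation}\label{upper}
u_j(x)\le(1+\eta)A|x|^{-\lambda}\qquad\text{for }r_0\le|x|\le d .
\end{equation}
Then $d_j\to\infty$. For a.e.\ $r\in(r_0,d)$,
\[
rN'=nT-ar\int_{\partial B_r}ug\ge nT+(1+\eta)aA\,rb' .
\]
Put $Y=N-(1+\eta)aAb$. By Lemma \ref{poh}, \eqref{Hlow} and $N\ge0$,
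\begin{equation}\label{ode}
rY'\ge nT\ge n'\big(N+(1+\eta)aAb\big)\ge n'|Y| .
\end{equation}
So $r^{n'}Y$ and $r^{-n'}Y$ are both nondecreasing. We have $Y(r_0)\ge-C$. Since $F(t)\le t^{\kappa+1}$ for $t\le1$, we also have $Y(d)\le N(d)\le T(d)\le Cd^{-\lambda}$. Hence $|Y(r)|\le C(r^{-n'}+d^{-\lambda-n'}r^{n'})$. As $b$ is nonincreasing, \eqref{ode} gives
\[
b(r)\le C\big(Y(r)-Y(r/2)\big)\le C\big(r^{-n'}+d^{-\lambda-n'}r^{n'}\big)\qquad\text{for }2r_0\le r\le d .
\]
The two terms are equal at $r_*=d^{(n'+\lambda)/(2n')}<d$. Using $b(r)\le b(r_*)$ for $r\ge r_*$, we get $b(r)\le Cr^{-\lambda-\vartheta}$ on $[2r_0,d]$, where $\vartheta=(n'-\lambda)/2>0$. A dyadic summation yields
\begin{equation}\label{mass}
\int_{B_R^c}g(y)\min\{1,d/|y|\}^\lambda\,dy\le CR^{-\vartheta}\qquad\text{for }2r_0\le R\le d .
\end{equation}
In particular, $\int_{B_{\sqrt d}}g_j\to A$.

\medskip
\emph{Step 3. We show that $d_j=D_j/2$ for large $j$.} Otherwise, along a subsequence, equality holds in \eqref{upper} at a point $y_j$ with $|y_j|=d$. Let $|x-y_j|\le d/2$ and $0<r\le d/4$. Split the integral defining $u(x)$ into the parts over $B_{\sqrt d}$, over $B_r(x)$, and over the rest. Since $u\le2$ in $B_{2d}$, \eqref{basic} and \eqref{mass} give
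\begin{equation}\label{split}
u(x)\le(A+o(1))|x|^{-\lambda}+Cr^\alpha\sup_{B_r(x)}u^\kappa+o(1)r^{-\lambda},
\end{equation}
uniformly in $x$ and $r$ as $j\to\infty$.

Let $\delta(x)=d/2-|x-y_j|$, and let $\bar x$ maximize $\delta^\lambda u$ on $B_{d/2}(y_j)$. Put $t=u(\bar x)$. Then $\delta(\bar x)^\lambda t\ge2^{-\lambda}A$, and $u\le2^\lambda t$ in $B_{\delta(\bar x)/2}(\bar x)$. Apply \eqref{split} at $\bar x$ with $r=\sigma t^{-1/\lambda}$, where $\sigma$ is small and fixed. This gives
\[
t\le Cd^{-\lambda}+C\sigma^\alpha t+o(1)\sigma^{-\lambda}t .
\]
So $t\le Cd^{-\lambda}$, and by maximality $u\le Cd^{-\lambda}$ in $B_{d/4}(y_j)$. Now apply \eqref{split} at $y_j$ with $r=\sigma d$, for a new $\sigma\le1/4$:
\[
(1+\eta)A\le A+C\sigma^\alpha+o(1)\sigma^{-\lambda}.
\]
This is false for small $\sigma$ and large $j$.

Thus $d_j=D_j/2$. Now (i) follows from Step 1 and \eqref{upper}, and (iii) follows from \eqref{mass} with $R=k_j/2$.
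\end{proof}

Set $\Lambda=5+2C_1$. From now on we fix a universal $k\ge2$ for which Lemma \ref{neck} holds with $\eps=\min\{c_0/4,1/(4\Lambda)\}$. The word ``quiet'' always refers to this $k$. If $x,x'$ are quiet peaks of heights $M,M'$, then
\begin{equation}\label{two}
\mu(M')\ge\frac{\mu(M)}2,\quad|x-x'|\ge k\max\{\rho(M),\rho(M')\}\quad\Longrightarrow\quad D(x)<\frac{|x-x'|}{2\Lambda}.
\end{equation}
Indeed, otherwise $B_{\rho(M')}(x')$ would lie in the annulus of (iii) around $x$, contrary to (ii) at $x'$.

\begin{lemma}[Descent]\label{descent}
Let $k'\ge k$ and $R>0$, and let $x$ be a $k'$-peak. Suppose that every $k'$-peak $y$ with $u(y)\ge u(x)$ and $B_{k\rho(u(y))}(y)\subset B_R(x)$ is quiet. Then $D(x)\ge R/\Lambda$. In particular, for a $k$-peak $x$,
\begin{equation}\label{small}
\int_{B_R(x)}P(u)\le E(u(x))/k\quad\Longrightarrow\quad D(x)\ge R/\Lambda .
\end{equation}
\end{lemma}

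\begin{proof}
Suppose that $D(x)<R/\Lambda$. Then $x_0=x$ is quiet. We construct quiet $k'$-peaks $x_i$ with $D_i:=D(x_i)\le2^{-i}D_0$.

Given $x_i$, there is a point of $B_{2D_i}(x_i)$ where $u>2u(x_i)$. By \eqref{doubling} there is a $k'$-peak $x_{i+1}$ with
\[
u(x_{i+1})>2u(x_i),\qquad D_i\le|x_{i+1}-x_i|\le(2+C_1)D_i .
\]
Then $|x_{i+1}-x|\le(\Lambda-1)D_0$ and $k\rho(u(x_{i+1}))\le D_0$, so $x_{i+1}$ is quiet. Since $\mu$ is nonincreasing, \eqref{two} gives $D_{i+1}<D_i/2$.

The points $x_i$ stay in $B_R(x)$ while $u(x_i)\to\infty$, which is impossible. Finally, \eqref{small} follows because $E$ is nondecreasing.
\end{proof}

The next estimate goes in the direction opposite to Lemma \ref{epsform}.

\begin{proposition}[Estimate of superlevel sets]\label{weak}
For every ball $B_R(x)$ and every $t>0$,
\[
\hF(t)\,\big|\{u>t\}\cap B_R(x)\big|\le C\Big(E(t)+\int_{B_{4R}(x)}P(u)\Big).
\]
\end{proposition}

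\begin{proof}
Take $x=0$. Write $\rho=\rho(t)$ and $\mathcal N=kE(t)^{-1}\int_{B_{4R}}P(u)$. We must bound the measure by $C\rho^n(1+\mathcal N)$, so we may assume $R\ge\Lambda^2k\rho$.

Cover $\{u>t\}\cap B_R$ by balls $B_\rho(x_i)$ whose centers lie in this set and are $\rho$-separated. After splitting the centers into a universal number of families, we may treat one family, in which they are $4\Lambda^2k\rho$-separated. By \eqref{doubling} there are $k$-peaks $y_i\in B_{2R}$ of heights $M_i>t$, with $|y_i-x_i|\le C_1k\rho$. These peaks are $2\Lambda^2k\rho$-separated.

At most $\mathcal N$ indices satisfy $\int_{B_{\Lambda^2k\rho}(y_i)}P(u)>E(t)/k$. They contribute at most $C\rho^n\mathcal N$. For every other index, $y_i$ is quiet, and $D(y_i)\ge\Lambda k\rho$ by \eqref{small}. Lemma \ref{neck}(i) then gives
\begin{equation}\label{vol}
|\{u>t\}\cap B_\rho(x_i)|\le C(\mu(M_i)/t)^\kappa=C\rho^n\big(\mu(M_i)/\mu(t)\big)^\kappa .
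\end{equation}
Sort these indices into classes $l=0,1,\dots$ according to $2^{-l-1}<\mu(M_i)/\mu(t)\le2^{-l}$.

In a class with at least two elements, let $d_i$ be the distance from $y_i$ to the nearest other peak of the class. By \eqref{two}, $D(y_i)<d_i/(2\Lambda)$. So \eqref{small} forces
\[
\int_{B_{d_i/2}(y_i)}P(u)>E(t)/k .
\]
These balls are disjoint and lie in $B_{4R}$. Hence each class has at most $1+\mathcal N$ elements. Summing \eqref{vol} over $l$ completes the proof.
\end{proof}

\begin{proposition}\label{quiet}
There is a universal $k'\ge k$ such that every $k'$-peak is quiet.
\end{proposition}

\begin{proof}
If not, there are normalized pairs $(u_j,f_j)$ and numbers $D_j\to\infty$ such that
\[
u_j\le2\ \text{ in }B_{D_j},\qquad\int_{B_k}P_j(u_j)>1/k .
\]
Note that $E_j(t)\le2$ for $t\le2$, and that $m_j(0,r)\le Cr^{-a}$ for all $r$ by \eqref{basic}.

\medskip
\emph{Step 1. A uniform integral bound.} Call $B_R(x)$ interior if $B_{128R}(x)\subset B_{D_j}$. For an interior ball and any $\eps>0$, Lemma \ref{epsform} and Proposition \ref{weak} give
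\begin{equation}\label{iter}
\int_{B_R(x)}P_j(u_j)\le\eps\Big(1+\int_{B_{64R}(x)}P_j(u_j)\Big)+C_\eps m_j(x,R)^2R^\lambda .
\end{equation}
By \eqref{basic}, $m_j(x,R)^2R^\lambda\le C$. We now use Simon's absorption argument \cite{Si}. Let $Z_j<\infty$ be the supremum of the left side over interior balls. The ball $B_{64R}(x)$ is covered by a universal number of interior balls of radius $R/2$. So $Z_j\le C\eps Z_j+C_\eps'$, and hence $Z_j\le C$.

Returning to \eqref{iter} with $x=0$ and a smaller $\eps$, we conclude that
\begin{equation}\label{slow}
\int_{B_{D_j/128}}P_j(u_j)\le C,\qquad m_j(0,R)\ge cR^{-a}\quad\text{for }k\le R\le2^{-13}D_j .
\end{equation}

\medskip
\emph{Step 2. Two-sided bounds on a long annulus.} By the pigeonhole principle, there are $\Theta_j\to\infty$ and $R_j\in[\Theta_j^2,D_j/\Theta_j^2]$ such that the integral of $P_j(u_j)$ over $\{R_j/\Theta_j<|x|<\Theta_jR_j\}$ tends to zero. We claim that for large $j$,
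\begin{equation}\label{twosided}
c|x|^{-a}\le u_j(x)\le C|x|^{-a}\qquad\text{if }2R_j/\Theta_j\le|x|\le\Theta_jR_j/2 .
\end{equation}
The lower bound is contained in \eqref{slow}. Let $r=|x|$ and $t=u_j(x)$. By \eqref{slow} and \eqref{basic}, $c\le E_j(t)\le2$.

If $\rho_j(t)\ge r/(4C_1k)$, then $t^2=E_j(t)\rho_j(t)^{-\lambda}\le Cr^{-\lambda}$. Otherwise \eqref{doubling} gives a $k$-peak $y\in B_{r/4}(x)$ of height at least $t$. For large $j$ we have $\int_{B_{r/4}(y)}P_j(u_j)\le E_j(t)/k$. So $y$ is quiet, and $D(y)\ge r/(4\Lambda)$ by \eqref{small}. Lemma \ref{neck}(i) yields
\[
cr^{-a}\le m_j(0,2r)\le C\mu_j(t)r^{-\lambda}.
\]
Hence $t=E_j(t)/\mu_j(t)\le Cr^{-a}$, and \eqref{twosided} is proved.

\medskip
\emph{Step 3. The limit has a Pohozaev flux of the wrong sign.} Rescale $u_j$ to $R_j^au_j(R_j\,\cdot)$, which preserves integrals of $P$. After rescaling, $c\le m_j(0,1)\le C$, so $\hF_j(1)\le C$ by \eqref{basic}. Lemma \ref{limit} with $\Omega=\R^n\setminus\{0\}$ produces a limit $U$ such that
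\[
c|x|^{-a}\le U\le C|x|^{-a},\qquad F(U)=\gamma U^q/q,\qquad U=\gamma K*U^\tau
\]
for some $\gamma>0$. If $n=1$, the constant $\gamma$ is the same on both half-lines, because $U$ takes every positive value on each.

By Lemma \ref{poh}, $H_j\le T_j$ a.e. Fatou's lemma gives $H\le T$ a.e.\ for the limit. By (B), $U(x)=|x|^{-a}V(\log|x|)$, and $V_0:=\inf V>0$. Let
\[
W=\gamma V^\tau,\qquad\mathcal K(z)=\int_{\Sp}(2\cosh z-2\theta_1)^{-a}\,d\theta .
\]
Then $V=\mathcal K*W$, and a change of variables gives
\[
\frac{T(e^s)}{|\Sp|}=\frac\gamma qV(s)^q,\qquad\frac{H(e^s)}{|\Sp|}=\int_{-\infty}^s\int_s^\infty\big(-\mathcal K'(s''-s')\big)W(s')W(s'')\,ds''ds' .
\]
Here $-\mathcal K'>0$ on $(0,\infty)$, and $W(s')W(s'')\ge\frac12\gamma V_0^\tau(W(s')+W(s''))$. So the last integral is at least $\frac12\gamma V_0^\tau(\mathcal K*W)(s)=\frac12\gamma V_0^\tau V(s)$. Thus $V^\tau\ge\frac q2V_0^\tau$ everywhere. Since $q>2$, this contradicts the definition of $V_0$.
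\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u$ is not constant, and let $\ell=\inf u$. Then $u=\ell+K*g$ with $g\not\equiv0$, so $u>\ell$.

If $\ell>0$, then \eqref{N} gives $\delta>0$ such that $f\ge\delta$ on $(\ell,\ell+\delta)$. The mean of $K*g$ over $B_r$ tends to zero. So $g\ge\delta$ on at least half of $B_r$ for large $r$. This gives $u(0)\ge c\delta r^\alpha$ for all large $r$, which is absurd. Hence $\ell=0$, and $(u,f)$ is admissible.

Let $k'$ be as in Proposition \ref{quiet}. By \eqref{doubling} there is a $k'$-peak, which we move to the origin. Lemma \ref{descent} applies for every $R$, so $D(0)=\infty$. By Lemma \ref{neck}(i), $u=O(|x|^{-\lambda})$. Since $F(t)=O(t^{\kappa+1})$ as $t\to0$, Lemma \ref{poh} gives
\[
0\le N(r)\le T(r)=O(r^{-\lambda}).
\]
So the nonnegative continuous function $P(u)=nF(u)-aug$ vanishes identically. It follows that $\nabla(F(u)u^{-q})=0$, and therefore $f(u)=\gamma u^\tau$ for some $\gamma>0$. By (A), $u$ is a bubble. Its range is $(0,\max u]$, so \eqref{bubble} holds.
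\end{proof}

\section{Applications}\label{S4}

\begin{proof}[Proof of Corollary \ref{C}]
We have $(\tau+1)F(t)\ge\frac{\tau+1}{p+1}t^{p+1}\ge tf(t)$, and \eqref{N} holds. The function $f$ has no zero, and it is not a multiple of $t^\tau$ near $0$. So both alternatives of Theorem \ref{T2} are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Now call $(u,f)$ admissible if it is as in Theorem \ref{T3}. This class is invariant under \eqref{scale}, and $u\in C^1$ because $\alpha>1$. Once $u=K*g$ is known, the restriction $\alpha<2$ entered the proof of Theorem \ref{T2} only through Lemmas \ref{min} and \ref{epsform}. It suffices to prove these two lemmas again.

Lemma \ref{min} is immediate, since $m\ge cr^\alpha f(m)\ge cr^\alpha F(m)/m$. In particular $f(0+)=0$, and
\[
g=\int_0^\infty1_{\{u>t\}}\,df(t),\qquad ug-F(u)=\int_0^\infty t\,1_{\{u>t\}}\,df(t).
\]

For Lemma \ref{epsform} we take $B_R(x)=B_1$ and use the interval-pair inequality of \cite{OA,MW}, whose proof we recall. Fix $\theta\in\Sp$. Let $I$ run over the components of $\{u>t\}$ on the lines parallel to $\theta$. Let $\langle\cdot\rangle$ denote summation over $I$, followed by integration over the lines and against $df(t)$. Put $\phi=\min\{1,(2-|x|)^+\}$ and $\phi_I=\inf_I\phi$. For bounded $I$ with endpoints $x_\pm$, let
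\[
\mathcal A(I,J)=\frac{|I|}2\int_J\big(K(x_--y)+K(x_+-y)\big)\,dy\ge0 .
\]
Since $u(x_\pm)=t$, we have $\langle\mathcal A(I,J)\rangle_J=t|I|$.

Let $I,J$ be bounded intervals on distinct lines, with midpoints $x_I,x_J$. Pairs of coincident lines form a null set, as $n\ge3$. Integration by parts gives
\[
\mathcal A(I,J)+\mathcal A(J,I)=\int_I\int_J\Big(2K(x-y)+\big((x-y)-(x_I-x_J)\big)\cdot\theta\ \partial_\theta K(x-y)\Big)dy\,dx .
\]
The contribution of $-(x_I-x_J)$ is nonnegative, by the argument that gave the sign of $\Gamma$ in Section \ref{S2}. Therefore
\begin{align*}
\int\phi\,(ug-F(u))&\ge\big\langle\big\langle\phi_I\mathcal A(I,J)\big\rangle\big\rangle\\
&\ge\Big\langle\Big\langle\min\{\phi_I,\phi_J\}\int_I\int_JK(x-y)\Big(1-a\frac{((x-y)\cdot\theta)^2}{|x-y|^2}\Big)dy\,dx\Big\rangle\Big\rangle .
\end{align*}
If we replace $\min\{\phi_I,\phi_J\}$ by $\phi(x)$ and average over $\theta$, the right side becomes $(1-\frac an)\int\phi ug$. For $x\in I$ and $y\in J$,
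\[
0\le\phi(x)-\min\{\phi_I,\phi_J\}\le1_{B_2}(x)|I\cap B_2|+1_{B_2}(y)|J\cap B_2|+1_{B_2}(x)\min\{1,|x-y|\}.
\]
Let $\Omega_t$, $S$ and $m$ be as in the proof of Lemma \ref{epsform}. Using \eqref{chord}, we obtain
\[
\int_{B_1}P(u)\le C\int_0^\infty|\Omega_t|^{\frac1n}\Big(\int_{\Omega_t}u\Big)df(t)+C\int_{B_2}g(x)\int K(x-y)g(y)\min\{1,|x-y|\}\,dy\,dx .
\]

In the first term, $\int_{\Omega_t}u\le Cm$ by \eqref{m}. Since $t^{-\kappa-1}\hF(t)$ is nondecreasing, we also have
\[
\int_{\Omega_t}u=t|\Omega_t|+\int_t^\infty|\Omega_s|\,ds\le CtS/\hF(t),\qquad\text{while}\qquad f(2t)\le C\hF(t)/t .
\]
In the second term, the inner integral is at most $u(x)$. It is also at most $ru(x)+Cr^{-\lambda}m$ for $0<r\le1$. Taking $r=(m/u)^{1/n}$ where $u>m$, we bound this term by $C\int_{B_2}F(u)\min\{1,m/u\}^{1/n}$.

Thus, in both terms, the levels in $[t,2t]$ contribute at most $CS(m/t)^{1/n}$, and the levels below $\Theta m$ contribute at most $C\Theta^qm^2$. Lemma \ref{epsform} follows as before.
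\end{proof}

We end with the two examples announced after Theorem \ref{T2}.

\medskip
\noindent\emph{The constant in \eqref{P} is optimal.} For $0<\sigma<a$ let
\[
u(x)=(1+|x|^2)^{-\sigma}=c_\sigma\int_1^\infty(\ell+|x|^2)^{-a}(\ell-1)^{a-\sigma-1}\,d\ell .
\]
We have $L(\ell+|x|^2)^{-a}=c\,\ell^{\alpha/2}(\ell+|x|^2)^{-a-\alpha}$. The substitution $\ell=1+\xi(1+|x|^2)$ shows that $Lu=f(u)$, with
\[
f(t)=c_\sigma'\,t^{1+\alpha/\sigma}\int_0^\infty(1+\xi t^{-1/\sigma})^{\alpha/2}(1+\xi)^{-a-\alpha}\xi^{a-\sigma-1}\,d\xi .
\]
This $f$ is continuous and positive, and $t^{-1-\alpha/\sigma}f(t)$ is decreasing. Hence $tf(t)\le(2+\alpha/\sigma)F(t)$. As $\sigma\uparrow a$, the constant $2+\alpha/\sigma$ decreases to $\frac{2n}{n-\alpha}$, but $u$ is never a bubble.

\medskip
\noindent\emph{Condition \eqref{N} cannot be dropped.} Let $f(t)=2(1-t)$ for $t\le1$, and $f(t)=\min\{(t-1)^\tau,1\}$ for $t\ge1$. Then \eqref{P} holds. If $U\le1$ is a bubble with $LU=U^\tau$, then $u=1+U$ solves $Lu=f(u)$, and it is neither a constant nor a bubble.

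\end{document}
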